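# Exact decoupling of coupled oscillators in a time-varying magnetic field by a half-order time derivative

Claude

*Autonomous unpublished manuscript*

**Abstract**

A charged particle in a time-varying magnetic field and a quadratic potential with coupling term $X_1X_2$ is studied. The known decoupling by point transformations needs a constant mixing angle, which excludes even a static anisotropic trap. We decouple the model by a derivative of order $1/2$ in time. If the two masses are independent quadratic polynomials in time, the field is linear and the confining potential is static, every classical solution is a combination of half-derivatives of products of amplitudes of two independent two-level systems. This gives explicit wave functions, in terms of hypergeometric functions, for a static anisotropic trap in a linearly ramped or exponentially relaxing field. For a linear reversal of the field, all transition probabilities are elementary functions at any ramp rate. An elementary survival probability is also found for sweeps and pulses of finite strength.

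## 1 Introduction

Oscillators with time-dependent parameters describe trapped ions, quantum dots and charged particles in solenoids. Lewis and Riesenfeld [1] and Malkin, Man'ko and Trifonov [2] showed that their quantum dynamics is determined by classical solutions. This holds for every quadratic Hamiltonian [3,4]. For two coupled oscillators, the remaining difficulty is therefore to solve a fourth-order classical system.

Menouar, Maamache and Choi [5] treated two oscillators with variable masses, a coupling term and a variable magnetic field. They reduced the system to two independent oscillators by rescalings and rotations, with a mixing angle that must be constant. Lizuain, Palmero and Muga [6] identified this constancy as the condition for separation by point transformations. Recent exact work still relies on fixed normal-mode axes [7]. When the axes rotate, invariants have been used for inverse engineering [8], or expressed through coupled auxiliary equations that remain to be solved [9].

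Explicit solutions for prescribed fields are known when a continuous symmetry is present. Dodonov and Horovits [10] treated several fields, including exponential relaxation, for circular and plane solenoids. Dodonov and Dodonov [11] obtained transition probabilities for field reversal with rotational symmetry. To our knowledge, no corresponding solution is known for an anisotropic trap, where angular momentum is not conserved.

In this work we solve an eleven-parameter class of the Hamiltonians of Ref. [5] with no condition on the mixing angle. The class contains the anisotropic trap in a linear or exponential field. We use a half-order derivative to turn the Hamiltonian equation into one that conserves a positive quadratic form, and then factorize the latter.

Two known ideas lie behind the method. Katz's middle convolution with parameter $-1$ exchanges orthogonal and symplectic monodromy [12,13], and Bogner and Reiter used it with tensor products to construct symplectic equations of order four [14]. Also, rotations in four dimensions factorize into two spin rotations, a fact used for four-level systems in Ref. [15]. Our contribution is the decoupling of the magnetic problem by these means, together with the resulting solutions and probabilities.

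Sec. 2 defines the class and shows that point transformations fail for it. Sec. 3 gives the classical decoupling. Sec. 4 sets up the quantum invariants, and Sec. 5 derives the wave functions and transition probabilities. The last section summarizes the results.

## 2 Formulation of the problem

We write the Hamiltonian of Ref. [5] as

$$H=\tfrac12\,\Pi\cdot M^{-1}\Pi+\tfrac12\,X\cdot CX,\qquad \Pi=P+\tfrac12\mathcal BJX, \tag{1}$$

where $\mathcal B=eB(t)$ and

$$M=\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix},\qquad C=\begin{pmatrix}C_1&C_3/2\\C_3/2&C_2\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Hamilton's equations give $P=M\dot X-\frac12\mathcal BJX$ and

$$LX\equiv\frac{d}{dt}(M\dot X)+CX-\mathcal BJ\dot X-\tfrac12\dot{\mathcal B}JX=0 . \tag{2}$$

The last term is the force of the induced electric field.

Our class consists of the coefficients

$$M=M_0+M_1t+M_2t^2,\qquad \mathcal B=\mathcal B_0+\mathcal B_1t,\qquad C=\text{const}. \tag{3}$$

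We require $m_1,m_2>0$ on an interval $(t_*,\infty)$, where $t_*=-\infty$ is allowed, and that

$$K=C-\tfrac14M_2$$

be positive definite. For constant masses this only says that the potential confines. No other relation among the eleven constants is assumed.

Several constant-mass problems belong to this class after a change of time. Suppose that $m_1/m_2$ is constant. A constant rescaling and rotation give $M=m(t)\mathbb 1$ and $K=\mathrm{diag}(\omega_1^2,\omega_2^2)$, with $\omega_1\ge\omega_2>0$. Put $d\tau=dt/\sqrt m$ and $x=m^{1/4}X$. Then Eq. (2) becomes

$$\frac{d^2x}{d\tau^2}+\Big(K+\frac{\dot m^2-2m\ddot m}{16m}\Big)x=2WJ\frac{dx}{d\tau}+\frac{dW}{d\tau}Jx,\qquad W=\frac{\mathcal B}{2\sqrt m}. \tag{4}$$

This describes a particle of unit mass with Larmor frequency $W(\tau)$. Three cases are listed below, with $\beta,\gamma>0$.

| Case | $m$ | $\mathcal B$ | $t$ | $W(\tau)$ | Trap |
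|---|---|---|---|---|---|
| (a) | $1$ | $2\beta t$ | $\tau$ | $\beta\tau$ | $K$ |
| (b) | $\gamma^2t^2$ | $2\gamma(W_0t+W_1)$ | $e^{\gamma\tau}$ | $W_0+W_1e^{-\gamma\tau}$ | $K$ |
| (c) | $1+\gamma^2t^2$ | $2(W_0+W_1\gamma t)$ | $\gamma^{-1}\sinh\gamma\tau$ | $W_0\operatorname{sech}\gamma\tau+W_1\tanh\gamma\tau$ | $K-\frac{\gamma^2}{4}\operatorname{sech}^2\gamma\tau$ |

Cases (a) and (b) have a static trap. They are the fields of a solenoid driven by a constant voltage, without and with resistance.

If $\omega_1\neq\omega_2$ and $W\not\equiv0$, no linear point transformation separates Eq. (4). To see this, put $x=e^{J\int W d\tau}x_L$, which gives $x_L''+K_Lx_L=0$. Here $K_L$ is the rotated matrix $K$ plus a multiple of the identity, so its eigenvectors rotate with angular velocity $-W$. An arbitrary invertible substitution $x_L=E(\tau)\tilde x$ yields

$$\tilde x''+2E^{-1}E'\tilde x'+E^{-1}(E''+K_LE)\tilde x=0 .$$

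Separation requires both coefficient matrices to be diagonal. The first condition makes $E$ a constant matrix times a diagonal one. The second then makes the eigenvectors of $K_L$ constant, which is a contradiction. This is the obstruction of Ref. [6], and it places cases (a)–(c) outside the solution of Ref. [5].

## 3 Classical treatment

We use the right-sided half-derivative in Marchaud's form [16],

$$(Tf)(t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{f(t)-f(t+s)}{s^{3/2}}\,ds . \tag{5}$$

The integral converges absolutely for smooth $f$ that is bounded at large times.

Let $D=d/dt$ and $\vartheta=tD$. For $f$ vanishing at large times, integration by parts gives $Tf=-\pi^{-1/2}\int_0^\infty s^{-1/2}\dot f(t+s)\,ds$. On such functions,

$$DT=TD,\qquad \vartheta T=T(\vartheta-\tfrac12),\qquad T^2=-D . \tag{6}$$

The first rule expresses translation invariance. The second follows by differentiating $T[f(\lambda\,\cdot)](t)=\lambda^{1/2}(Tf)(\lambda t)$ at $\lambda=1$. The third follows from $\int_0^s[r(s-r)]^{-1/2}dr=\pi$.

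For the coefficients (3), the operator $L$ is a polynomial in $D$ and $\vartheta$:

$$L=M_0D^2+M_1(\vartheta+1)D+M_2\vartheta(\vartheta+1)+C-J\big[\mathcal B_0D+\mathcal B_1(\vartheta+\tfrac12)\big].$$

Moving $T$ through it replaces $\vartheta$ by $\vartheta-\frac12$. Since $\vartheta^2=t^2D^2+tD$, we obtain

$$LT=T\tilde L,\qquad \tilde L=MD^2+\tfrac12\dot MD+K-\mathcal BJD . \tag{7}$$

The induced electric field has disappeared, and the coefficient of $\dot M$ has been halved. As a result, the auxiliary equation $\tilde L\xi=0$ conserves

$$\mathcal E=\tfrac12\dot\xi\cdot M\dot\xi+\tfrac12\xi\cdot K\xi , \tag{8}$$

because $\dot{\mathcal E}=\mathcal B\,\dot\xi\cdot J\dot\xi=0$. Hence $\xi$ and $\dot\xi$ are bounded on every interval $[t_1,\infty)$ with $t_1>t_*$, and $M\dot\xi=O(t)$ at large times.

The solutions $\xi$ do not vanish at large times, so the use of Eq. (7) must be justified. Let $\chi$ be smooth, equal to $1$ below $1$ and to $0$ above $2$. Put $\xi_\ell=\chi(t/\ell)\xi$. Then

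$$\tilde L\xi_\ell=\frac{2\chi'}{\ell}M\dot\xi+\Big[\frac{\chi''}{\ell^2}M+\frac{\chi'}{\ell}\big(\tfrac12\dot M-\mathcal BJ\big)\Big]\xi .$$

This is supported in $[\ell,2\ell]$ and bounded uniformly in $\ell$. At fixed $t$ we therefore have $LT\xi_\ell=T\tilde L\xi_\ell=O(\ell^{-1/2})$. Moreover,

$$T\xi-T\xi_\ell=-\frac1{2\sqrt\pi}\int_\ell^\infty\frac{[1-\chi(t'/\ell)]\,\xi(t')}{(t'-t)^{3/2}}\,dt'$$

tends to zero locally uniformly, with all its derivatives. It follows that $LT\xi=0$.

The functions $T\xi_\ell$ are uniformly bounded on $[t_1,\infty)$. Dominated convergence thus allows us to pass to the limit in $T^2\xi_\ell=-\dot\xi_\ell$, and likewise in $DT\xi_\ell=T\dot\xi_\ell$. We find

$$X=T\xi,\qquad \dot X=T\dot\xi,\qquad \dot\xi=-TX . \tag{9}$$

If $X=0$, then $\xi$ is constant, so $K\xi=0$ and $\xi=0$. Both solution spaces have dimension four. Therefore $T$ maps the solutions of $\tilde L\xi=0$ one-to-one onto the solutions of Eq. (2).

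We now factorize the auxiliary equation. Define

$$v=M^{1/2}\dot\xi,\qquad q=K^{1/2}\xi,\qquad G=M^{-1/2}K^{1/2},\qquad b=\frac{\mathcal B}{2\sqrt{m_1m_2}} .$$

Then $\dot v=2bJv-Gq$ and $\dot q=G^Tv$. Introduce the circular components $v_{R,L}=v_1\pm iv_2$ and $q_{R,L}=q_1\pm iq_2$, and set

$$g_\pm=\tfrac12\big[G_{11}\pm G_{22}+i(G_{21}\mp G_{12})\big].$$

The equations become

$$\begin{aligned}\dot v_R&=2ibv_R-g_+q_R-g_-q_L, & \dot q_R&=\bar g_+v_R+g_-v_L,\\ \dot v_L&=-2ibv_L-\bar g_+q_L-\bar g_-q_R, & \dot q_L&=g_+v_L+\bar g_-v_R .\end{aligned} \tag{10}$$

Consider the two independent two-level systems

$$\dot u_\pm=ib\,u_\pm+g_\pm w_\pm,\qquad \dot w_\pm=-\bar g_\pm u_\pm-ib\,w_\pm . \tag{11}$$

The product rule shows that Eqs. (10) are solved by

$$v_R=-u_+u_-,\qquad v_L=w_+w_-,\qquad q_R=w_+u_-,\qquad q_L=u_+w_- . \tag{12}$$

Up to a sign, these are the components of the tensor product of the two state vectors. Two independent solutions of each system thus give four independent solutions of Eqs. (10).

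Combining this with Eq. (9), we reach the main result. **For all coefficients in the class (3), the four vectors**

$$X(t)=\frac12K^{-1/2}\,T\begin{pmatrix}w_+u_-+u_+w_-\\ -i\,(w_+u_--u_+w_-)\end{pmatrix} \tag{13}$$

**formed from two independent solutions of each system (11) are a basis of solutions of Eq. (2).** The two second-order systems (11) take the place of the two Ermakov equations of Ref. [5]. Neither the mixing angle nor the mass ratio has to be constant.

When the mass ratio is constant, Eqs. (11) can be solved in closed form. In the coordinates of Eq. (4),

$$g_\pm=\mu_\pm/\sqrt m,\qquad \mu_\pm=\tfrac12(\omega_1\pm\omega_2).$$

If $\mu_-=0$, the second system is solved by exponentials. For $\mu\ne0$, dropping the label $\pm$, put

$$u=e^{i\int b\,dt}\,y,\qquad w=e^{i\int b\,dt}\,\sqrt m\,\dot y/\mu .$$

Then

$$m\ddot y+\big(\tfrac12\dot m+i\mathcal B\big)\dot y+\mu^2y=0 . \tag{14}$$

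The first coefficient is at most quadratic and the second at most linear, so this equation is of hypergeometric type [17].

In case (a), the variable $-i\beta t^2$ gives Kummer's equation, with solutions

$$y={}_1F_1\Big(\frac{\mu^2}{4i\beta};\frac12;-i\beta t^2\Big),\qquad y=t\,{}_1F_1\Big(\frac{\mu^2}{4i\beta}+\frac12;\frac32;-i\beta t^2\Big). \tag{15}$$

In case (b), an expansion in $1/t$ gives

$$y=t^{-a}\,{}_1F_1\Big(a;1+a-a';\frac{2iW_1}{\gamma t}\Big),\qquad a,a'=\frac i\gamma\Big(W_0\pm\sqrt{W_0^2+\mu^2}\Big). \tag{16}$$

The second solution follows by exchanging $a$ and $a'$.

In case (c), the variable $(1+i\gamma t)/2$ gives Gauss's equation, with solutions

$$y_1=\mathbf F\Big(a,a';c;\frac{1+i\gamma t}2\Big),\qquad y_2=\mathbf F\Big(a,a';1+a+a'-c;\frac{1-i\gamma t}2\Big). \tag{17}$$

Here $\mathbf F$ is ${}_2F_1$ divided by the gamma function of its third parameter, and

$$a,a'=\frac{i(W_1\pm\lambda)}\gamma,\qquad \lambda=\sqrt{W_1^2+\mu^2},\qquad c=\frac12+\frac{W_0+iW_1}\gamma .$$

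## 4 Quantum treatment

We pass to quantum mechanics with linear invariants [2–4]. The construction is standard and holds for arbitrary coefficients in Eq. (1). For the class (3), its classical input is now explicit.

Let $F(t)$ be the $4\times4$ matrix whose columns are $(X,P)$ for the four solutions (13). Define $2\times2$ matrices $Q$ and $N$ by

$$\binom{Q(t)}{N(t)}=F(t)F(t_0)^{-1}\binom{Q_0}{N_0},$$

with initial values that satisfy

$$Q^TN-N^TQ=0,\qquad Q^\dagger N-N^\dagger Q=2i\,\mathbb 1 . \tag{18}$$

One choice is $Q_0=\mathbb 1$, $N_0=i\mathbb 1$ in suitable units. Hamilton's equations preserve Eqs. (18). These relations imply that $Q$ is invertible and that $NQ^{-1}$ is symmetric, with imaginary part $(QQ^\dagger)^{-1}$.

The Heisenberg equations coincide with the classical ones. The operators

$$\hat A=\frac{i}{\sqrt{2\hbar}}\big(Q^T\hat P-N^T\hat X\big) \tag{19}$$

are therefore invariants. By Eqs. (18), $[\hat A_j,\hat A_k]=0$ and $[\hat A_j,\hat A_k^\dagger]=\delta_{jk}$. Their normalized vacuum is

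$$\Psi_{00}=(\pi\hbar\det Q)^{-1/2}\exp\Big(\frac i{2\hbar}X\cdot NQ^{-1}X\Big), \tag{20}$$

with the square root taken continuously in time.

This function solves the Schrödinger equation. Indeed, $(i\hbar\partial_t-\hat H)\Psi_{00}$ is annihilated by $\hat A$, so it is a multiple of $\Psi_{00}$. At $X=0$ the factor is $-\frac{i\hbar}2\operatorname{tr}(\dot QQ^{-1}-M^{-1}NQ^{-1})$. It vanishes because $M\dot Q=N+\frac12\mathcal BJQ$ and $\operatorname{tr}(M^{-1}J)=0$.

We also need the transition amplitudes. Let the initial and final annihilation operators be related by

$$\hat a'=S_1\hat a+S_2\hat a^\dagger , \tag{21}$$

where the prime marks the initial ones. Consider $\mathcal G(z,z')=\langle0|e^{z\cdot\hat a}e^{z'\cdot\hat a'^\dagger}|0'\rangle$. The amplitude for $n'\to n$ is $\sqrt{n!\,n'!}$ times the coefficient of $z^nz'^{n'}$, in multi-index notation.

Inside $\mathcal G$, the operators $\hat a,\hat a^\dagger,\hat a',\hat a'^\dagger$ act as $\partial_z,z,z',\partial_{z'}$. Eq. (21) and its adjoint become first-order differential equations. Their solution, up to a phase, is

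$$\mathcal G=\sqrt{P_{00}}\,\exp\Big(z\cdot S_1^{-1}z'-\tfrac12z\cdot S_1^{-1}S_2z+\tfrac12z'\cdot\bar S_2S_1^{-1}z'\Big). \tag{22}$$

Normalization of $|0'\rangle$ gives the ground-state survival probability $P_{00}=|\det S_1|^{-1}$.

## 5 Quantum solutions

Applying $\hat A_1^\dagger$ and $\hat A_2^\dagger$ to Eq. (20) gives a complete orthonormal set of solutions. With $\eta=\sqrt{2/\hbar}\,Q^{-1}X$ and $\Lambda=Q^{-1}\bar Q$, the Baker–Campbell–Hausdorff formula yields

$$e^{z\cdot\hat A^\dagger}\Psi_{00}=\exp\big(z\cdot\eta-\tfrac12z\cdot\Lambda z\big)\Psi_{00}.$$

Expanding in $z$, we obtain

$$\Psi_{n_1n_2}=\sqrt{n_1!\,n_2!}\;\Psi_{00}\sum_{k=0}^{\min(n_1,n_2)}\frac{(-\Lambda_{12})^k}{k!}\prod_{j=1}^2\frac{(\Lambda_{jj}/2)^{(n_j-k)/2}}{(n_j-k)!}\,H_{n_j-k}\Big(\frac{\eta_j}{\sqrt{2\Lambda_{jj}}}\Big). \tag{23}$$

When $\Lambda_{12}=0$, this is a single product of Hermite polynomials, the form found in Ref. [5].

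In cases (a)–(c) the same formula applies in the variables $(x,\tau)$, with $x=m^{1/4}X$ given by Eqs. (13) and (15)–(17). No differential equation remains to be solved. Matching $(Q,N)$ at the junctions also solves a static trap in any continuous field made of linear and exponential pieces.

*Linear reversal of the field.* In case (a), define

$$p_\pm=e^{-\pi\mu_\pm^2/\beta},\qquad r_\pm=\sqrt{p_\pm},\qquad s_\pm=\sqrt{1-p_\pm},\qquad \nu=\frac{\omega_1\omega_2}{2\beta}.$$

Since $p_+/p_-=e^{-2\pi\nu}$, we have

$$\kappa\equiv\tanh\pi\nu=\frac{p_--p_+}{p_-+p_+},\qquad \operatorname{sech}\pi\nu=\frac{2r_+r_-}{p_-+p_+}. \tag{24}$$

Let $Y=X+J\Pi/(2\beta t)$ be the guiding centre. The cyclotron and drift annihilation operators are

$$\hat a_c=\frac{\hat\Pi_1\mp i\hat\Pi_2}{\sqrt{4\hbar\beta|t|}},\qquad \hat a_d=\sqrt{\frac{\beta|t|}{\hbar\omega_1\omega_2}}\,\big(\omega_1\hat Y_1\pm i\omega_2\hat Y_2\big), \tag{25}$$

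with the upper signs for $t>0$. They obey canonical commutation relations. As $|t|\to\infty$ they approach the normal-mode operators of $\hat H(t)$, whose frequencies behave as $2\beta|t|$ and $\nu/|t|$.

Each system (11) is now a Landau–Zener problem [18], whose solution we recall. Let $\varphi=\beta t^2/2+(\mu^2/2\beta)\ln|t|+\varphi_0$. Then $(ue^{-i\varphi},we^{i\varphi})$ has limits $(U,V)$ at $+\infty$ and $(U',V')$ at $-\infty$. With the Stokes phase absorbed in the constant $\varphi_0$, they satisfy

$$U'=rU-sV,\qquad V'=sU+rV .$$

By Eq. (12), a real solution $\xi$ behaves at $+\infty$ as

$$\dot\xi_1-i\dot\xi_2=f\,e^{-i(\varphi_++\varphi_-)}+o(1),\qquad \omega_1\xi_1+i\omega_2\xi_2=d\,e^{-i(\varphi_+-\varphi_-)}+o(1). \tag{26}$$

The same holds at $-\infty$ with amplitudes $f',d'$. Here $\varphi_+-\varphi_-=\nu\ln|t|+\text{const}$, with the same constant at both ends.

The amplitudes $f,-\bar f,d,\bar d$ transform as $V_+V_-,\,U_+U_-,\,V_+U_-,\,U_+V_-$, respectively. Hence

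$$\begin{aligned}\bar f'&=-s_+s_-f+s_+r_-d+r_+r_-\bar f+r_+s_-\bar d,\\ \bar d'&=-s_+r_-f-s_+s_-d-r_+s_-\bar f+r_+r_-\bar d .\end{aligned} \tag{27}$$

It remains to carry these amplitudes through $T$. For the cyclotron mode we use $\Pi=T\dot\xi$ and put $s=\rho/|2\beta t|$ in Eq. (5). The equation $\ddot\xi=2\beta tJ\dot\xi-K\xi$ gives

$$\dot\xi(t+s)=e^{\pm\rho J}\dot\xi(t)+o(1)\qquad(t\to\pm\infty)$$

at fixed $\rho$. The difference $\dot\xi(t)-\dot\xi(t+s)$ is uniformly $O(\min(\rho,1))$. Dominated convergence and $\int_0^\infty(1-e^{-i\rho})\rho^{-3/2}d\rho=2\sqrt\pi\,e^{i\pi/4}$ then give

$$\Pi_1\mp i\Pi_2=|2\beta t|^{1/2}\big[e^{i\pi/4}(\dot\xi_1\mp i\dot\xi_2)+o(1)\big]. \tag{28}$$

For the drift mode the nonlocality of $T$ matters. Put $Z=\dot X-2\beta tJX$, so that $Y=JZ/(2\beta t)$. Eq. (2) gives $\dot Z=-(K+\beta J)X$. Integrating $X=T\xi$, again with the cutoff of Sec. 3, we find

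$$Z(t)=Z(0)+\frac{K+\beta J}{\sqrt\pi}\int_{-\infty}^\infty\big[(t'-t)_+^{-1/2}-(t')_+^{-1/2}\big]\xi(t')\,dt' . \tag{29}$$

The subscript $+$ means that the power is replaced by zero for negative arguments.

After the substitution $t'=|t|\rho$, the kernel is integrable in $\rho$. We may therefore replace $\xi$ by its asymptotic form, with an error $o(|t|^{1/2})$. By Eq. (26), that form is $\sum_\sigma k_\sigma|t'|^\sigma e_\sigma$ for $t'>0$, and the same sum with coefficients $k'_\sigma$ for $t'<0$. Here

$$\sigma=\pm i\nu,\qquad e_\sigma=(1/\omega_1,\pm i/\omega_2)^T,\qquad (K+\beta J)e_\sigma=\beta(2\sigma+1)Je_\sigma .$$

The integrals are beta integrals, which we give in units of $\sqrt\pi\,|t|^{\sigma+1/2}$. For $t>0$, only $t'>0$ contributes, with the value $\Gamma(-\sigma-\frac12)/\Gamma(-\sigma)$. For $t<0$, the regions $t'<0$ and $t'>0$ give $\Gamma(1+\sigma)/\Gamma(\sigma+\frac32)$ and $\Gamma(1+\sigma)\Gamma(-\sigma-\frac12)/\pi$. Using the reflection formula, we obtain

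$$|t|^{1/2}Y=o(1)+\sum_\sigma|t|^\sigma e_\sigma\times\begin{cases}\dfrac{\Gamma(\frac12-\sigma)}{\Gamma(-\sigma)}\,k_\sigma,&t\to+\infty,\\[3mm] \dfrac{\Gamma(1+\sigma)}{\Gamma(\frac12+\sigma)}\Big(k'_\sigma-\dfrac{k_\sigma}{\cos\pi\sigma}\Big),&t\to-\infty .\end{cases} \tag{30}$$

The two ratios of gamma functions have squared moduli $\nu\kappa$ and $\nu/\kappa$.

Now insert Eqs. (28) and (30) into Eq. (25). We omit a common factor $(2\hbar)^{-1/2}$ and one phase for each mode, which do not affect probabilities. This leaves

$$a_c=f,\qquad a_d=\sqrt\kappa\,d,\qquad a_c'=\bar f',\qquad a_d'=\frac{\bar d'-\bar d\operatorname{sech}\pi\nu}{\sqrt\kappa}.$$

With Eq. (27), the matrices in Eq. (21) are

$$S_1=-s_+\begin{pmatrix}s_-&-r_-/\sqrt\kappa\\ r_-/\sqrt\kappa&s_-/\kappa\end{pmatrix},\qquad S_2=\begin{pmatrix}r_+r_-&r_+s_-/\sqrt\kappa\\ -r_+s_-/\sqrt\kappa&(r_+r_--\operatorname{sech}\pi\nu)/\kappa\end{pmatrix}. \tag{31}$$

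As a check, Eq. (24) gives $S_1S_1^T-S_2S_2^T=\mathbb 1$ and $S_1S_2^T=S_2S_1^T$. These canonical conditions were not imposed in the derivation.

Since $\det S_1=s_+^2/\kappa$, the **ground-state survival probability** is

$$P_{00}=\frac{\tanh\big(\pi\omega_1\omega_2/2\beta\big)}{1-\exp\big[-\pi(\omega_1+\omega_2)^2/4\beta\big]} . \tag{32}$$

By Eq. (22), **all transition amplitudes** are generated by

$$\begin{aligned}\mathcal G=\sqrt{P_{00}}\exp\Big\{-\frac1{s_+}\Big[&s_-(z_cz_c'+\kappa z_dz_d')+\sqrt\kappa\,r_-(z_cz_d'-z_dz_c')\\ &+\sqrt\kappa\,r_+(z_cz_d+z_c'z_d')+\tfrac12s_-\operatorname{sech}\pi\nu\,(z_d^2-z_d'^2)\Big]\Big\}.\end{aligned} \tag{33}$$

The exponent has no term $z_c^2$, which implies an exact selection rule. From the ground state, only the levels $(n_c,n_d)=(n,n+2k)$ with $k\ge0$ are reached. Their probabilities are

$$P_{n,n+2k}=P_{00}\,\frac{(n+2k)!}{n!\,(k!)^2}\Big(\frac{\kappa p_+}{1-p_+}\Big)^n\Big(\frac{(1-p_-)\operatorname{sech}^2\pi\nu}{4(1-p_+)}\Big)^k . \tag{34}$$

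For an isotropic trap, $p_-=1$ and only $k=0$ survives. Then $P_{n,n}=p_+^n/(1+p_+)^{n+1}$. As the trap is removed, this tends to $2^{-n-1}$, in agreement with Ref. [11].

Anisotropy changes the slow limit qualitatively. By Eq. (33), a single cyclotron quantum survives with probability $P_{00}(1-p_-)/(1-p_+)$. This is zero for an isotropic trap, but it tends to one as $\beta\to0$ whenever $\omega_1\neq\omega_2$.

*Sweeps and pulses of finite strength.* In case (c), take $\omega_1>\omega_2$ and put $\lambda_\pm=(W_1^2+\mu_\pm^2)^{1/2}$. As $\tau\to\pm\infty$, the equations for $x$ and $\xi$ approach the same static equations exponentially fast. Their frequencies are $\Omega_{c,d}=\lambda_+\pm\lambda_-$. The modes have the form $|t|^\sigma e_\sigma$, now with $\sigma=\pm i\Omega_j/\gamma$ and

$$(\gamma^2\sigma^2+K-2\gamma\sigma W_1J)e_\sigma=0$$

at both ends.

Put $s=|t|\rho$ in Eq. (5). Since $\dot\xi=O(1/|t|)$, dominated convergence again allows us to replace $\xi$ by its asymptotic form. The resulting beta integrals give Eq. (30), with $X$ in place of $Y$ and the sum over all four modes.

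Let $\kappa_j=\tanh(\pi\Omega_j/\gamma)$, and normalize the modes of $\xi$ by the energy (8). A mode of $x=m^{1/4}X$ has energy $\hbar\Omega_j|a_j|^2$. Eq. (30) therefore multiplies the final amplitudes by $\kappa_j^{1/2}$ and the initial ones by $\kappa_j^{-1/2}$, apart from phases and a common factor.

A given power $|t|^\sigma$ has opposite signs of frequency at the two ends. The term with $\cos\pi\sigma$ thus enters only $S_2$, and

$$|\det S_1|=\frac{|\det O|}{\kappa_c\kappa_d}.$$

Here $O$ is the block of the auxiliary scattering matrix that connects the modes $e^{-i\Omega_j\tau}$ at the two ends.

Because $\lambda_+>\lambda_-$, these modes are exactly the products (12) in which the $+$ system is in its state $e^{-i\lambda_+\tau}$. Hence $O$ is the amplitude for staying in that state, times the unitary scattering matrix of the $-$ system. It follows that $|\det O|=1-p$, where $p$ is the nonadiabatic transition probability of the $+$ system.

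To find $p$, we apply the connection formula at infinity [17] to Eq. (17). As $t\to\pm\infty$, the coefficients of $|\gamma t/2|^{-a}$ in $y_1$ and $y_2$ are

$$\frac{\Gamma(a'-a)\,e^{\pm i\pi a/2}}{\Gamma(a')\Gamma(c-a)},\qquad \frac{\Gamma(a'-a)\,e^{\mp i\pi a/2}}{\Gamma(a')\Gamma(1+a'-c)} .$$

Those of $|\gamma t/2|^{-a'}$ follow by exchanging $a$ and $a'$. The nonadiabatic amplitude is the one for keeping the power $|t|^{-a}$, namely

$$\frac{e^{i\pi(a+a')/2}\sin\pi(c-a)-e^{-i\pi(a+a')/2}\sin\pi(c-a')}{e^{-i\pi(a-a')/2}\sin\pi(c-a)-e^{i\pi(a-a')/2}\sin\pi(c-a')} .$$

Its squared modulus is

$$p=\cos^2\frac{\pi W_0}\gamma\,\frac{\sinh^2(\pi W_1/\gamma)}{\sinh^2(\pi\lambda_+/\gamma)}+\sin^2\frac{\pi W_0}\gamma\,\frac{\cosh^2(\pi W_1/\gamma)}{\cosh^2(\pi\lambda_+/\gamma)} . \tag{35}$$

This contains the Rosen–Zener and Demkov–Kunike probabilities [19] at $W_1=0$ and $W_0=0$, respectively. The survival probability in case (c) is therefore

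$$P_{00}=\frac{\tanh(\pi\Omega_c/\gamma)\,\tanh(\pi\Omega_d/\gamma)}{1-p}. \tag{36}$$

For $W_0=0$, $W_1=\beta/\gamma$ and $\gamma\to0$, this reduces to Eq. (32). For $W_0=W_1=0$, it gives $\tanh(\pi\omega_1/\gamma)\tanh(\pi\omega_2/\gamma)$, the known value for two separate oscillators with the $\operatorname{sech}^2$ modulation of case (c).

## 6 Conclusion

We have decoupled the oscillator model of Ref. [5] in a regime where rescalings and rotations cannot do so. The results are as follows.

(i) For two independent quadratic masses, a linear field and any static potential with $K>0$, a half-order derivative reduces the motion to two independent two-level systems. The solutions are given by Eq. (13), with no condition on the mixing angle or the mass ratio.

(ii) For a static anisotropic trap in a linear or exponentially relaxing field, the wave functions (23) are explicit in terms of single integrals of products of confluent hypergeometric functions. This extends the corresponding rotationally symmetric solutions of Refs. [10,11] to arbitrary anisotropy.

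(iii) For linear reversal, Eqs. (32)–(34) give every transition probability at every ramp rate, together with a selection rule. Eq. (36) gives the survival probability for a family of finite sweeps and pulses.

The method has limits. It does not give a closed form for an arbitrary $B(t)$, because Eq. (7) uses the degrees in Eq. (3). When the mass ratio varies, the systems (11) must in general still be integrated, as must the Ermakov equations of Ref. [5].
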